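\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\CC}{{\cal C}}
\newcommand{\PP}{{\cal P}}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sublinear rank separators and the growth rate of merge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Norin showed that separators of order $O(n^{1-\delta})$ force a hereditary class to have polynomial expansion.
We extend their theorem to dense graphs and to much larger separators, with optimal exponents.
Balanced cuts of rank $O(n^{1-\delta})$ force radius-$r$ merge-width $O((r\log r)^{1/\delta})$, and $\Omega(r^{1/\delta})$ can occur.
For cuts of rank $O(n/\log^\beta n)$ with $\beta>1$, the extremal growth is $2^{\Theta(r^{1/\beta})}$.
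Cuts of rank $q(n)$ with $\sum q(n)/n^2<\infty$ force subexponential merge-width.
\end{abstract}

\section{Introduction}

Two standard ways to express that a class of graphs is sparse are to bound the order of its separators and to bound the density of its shallow minors.
We begin by recalling both.

An \emph{$r$-minor} of a graph $G$ arises from a subgraph of $G$ by contracting disjoint subgraphs of radius at most $r$, called \emph{branch sets}.
The largest ratio $|E(F)|/|V(F)|$ among the $r$-minors $F$ of $G$ is denoted by $\nabla_r(G)$.
The value of a graph parameter on a class $\CC$ is its supremum over $\CC$.
A class has \emph{bounded expansion}~\cite{grad} if $\nabla_r(\CC)$ is finite for all $r$.
A \emph{balanced separator} of an $n$-vertex graph is a pair $(X_1,X_2)$ of sets covering its vertices,
such that $X_1\setminus X_2$ and $X_2\setminus X_1$ have size at most $2n/3$ and no edge between them. Its \emph{order} is $|X_1\cap X_2|$.
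We write $s_\CC(n)$ for the least order that suffices for all graphs of $\CC$ with at most $n$ vertices.
A class is \emph{hereditary} if it is closed under induced subgraphs.

\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{dn}]\label{thm-dn}
If $\CC$ is hereditary and $s_\CC(n)=O(n^{1-\delta})$, where $0<\delta\le 1$, then $\nabla_r(\CC)=O\bigl(r^{5/\delta^2}\bigr)$.
\end{theorem}

Esperet and Raymond~\cite{er} improved the bound to $O(r^{1/\delta}\polylog r)$.
Dvo\v{r}\'ak~\cite{note} observed that their argument gives $O(r^{1/\delta-1}\polylog r)$, and that this exponent is optimal.
A recent preprint~\cite{scol} shows that polynomial expansion also implies polynomial strong colouring numbers, with one vertex ordering serving all radii.
All of these results concern sparse graphs. Indeed, a hereditary class with $s_\CC(n)=o(n)$ excludes some $K_{t,t}$ as a subgraph.

Both sides of Theorem~\ref{thm-dn} have established counterparts for dense graphs.
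The \emph{rank} of a partition $(X,X')$ of $V(G)$ is the rank over $\mathbb{F}_2$ of the $X\times X'$ submatrix of the adjacency matrix~\cite{os}.
The partition is a \emph{balanced cut} if $|X|,|X'|\le 2|V(G)|/3$.
Let $q_\CC(n)$ be the least $q\ge 0$ such that each graph of $\CC$ with between $2$ and $n$ vertices has a balanced cut of rank at most $q$.
Given a balanced separator $(X_1,X_2)$, we can divide $X_1\cap X_2$ between the two sides to get a balanced cut whose edges all meet $X_1\cap X_2$.
Hence $q_\CC\le s_\CC$. A bound on $q_\CC$ is a much weaker assumption. For instance, complementing all graphs changes $q_\CC$ by at most one.

The counterpart of expansion is due to Dreier and Toru\'nczyk~\cite{dt}.
A \emph{merge sequence} of $G$ is a sequence $(\PP_1,R_1),\ldots,(\PP_m,R_m)$ with the following properties.
\begin{itemize}
\item $\PP_1,\ldots,\PP_m$ are partitions of $V(G)$, each refining the next. The first consists of singletons and the last has one part.
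\item $R_1\subseteq\dots\subseteq R_m$ are graphs with vertex set $V(G)$.
\item For any $P,Q\in\PP_i$, possibly equal, the pairs of distinct vertices between $P$ and $Q$ that are not in $R_i$ are all edges or all non-edges of $G$.
\end{itemize}
Its \emph{radius-$r$ width} is the largest number of parts of $\PP_{i-1}$ met by a ball of radius $r$ in $R_i$, over $2\le i\le m$.
The minimum over all merge sequences is the \emph{radius-$r$ merge-width} $\mw_r(G)$.
Bounded merge-width generalizes both bounded expansion and bounded twin-width, and it coincides with bounded expansion on classes excluding some $K_{t,t}$~\cite{dt}.
Dreier, M\"ahlmann, Pilipczuk, and Toru\'nczyk~\cite{dmpt} proved that $\mw_r(G)\le |V(G)|^{o(1)}$ in every monadically dependent class.
Here we seek bounds that are independent of $|V(G)|$ and have the right growth in $r$. Our main result is the following.

\begin{theorem}\label{thm-poly}
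If $\CC$ is hereditary and $q_\CC(n)=O(n^{1-\delta})$, where $0<\delta<1$, then
$$\mw_r(\CC)=O\bigl((r\log r)^{1/\delta}\bigr).$$
Moreover, each graph of $\CC$ has a single merge sequence whose radius-$r$ width is $O\bigl((r\log r)^{1/\delta}\log^2r\bigr)$ for all $r\ge 2$.
\end{theorem}

The method also applies to cuts that are far from strongly sublinear.

\begin{theorem}\label{thm-sum}
If $\CC$ is hereditary and $\sum_n q_\CC(n)/n^2<\infty$, then there is a function $w(r)=2^{o(r)}$ such that each graph of $\CC$ has a single merge sequence
of radius-$r$ width at most $w(r)$ for all $r\ge1$. If $q_\CC(n)=O(n/\log^\beta n)$ with $\beta>1$, then we can take $w(r)=2^{O(r^{1/\beta})}$.
\end{theorem}

The existence of one sequence for all radii is conjectured in~\cite{variants} for every class of bounded merge-width.
The exponents in both theorems are optimal, even for ordinary separators.

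\begin{theorem}\label{thm-lower}
For $0<\delta<1$, there is a subgraph-closed class $\CC$ with $s_\CC(n)=O(n^{1-\delta})$ and $\mw_r(\CC)=\Omega(r^{1/\delta})$.
For $\beta>1$, there is a subgraph-closed class $\CC$ with $s_\CC(n)=O(n/\log^\beta n)$ and $\mw_r(\CC)=2^{\Omega(r^{1/\beta})}$.
\end{theorem}

Thus the optimal exponent for merge-width is larger by exactly one than that for $\nabla_r$.
We will see in Lemma~\ref{lemma-minor} that $\nabla_r(G)=O(\mw_{9r+4}(G)^2)$ when $G$ excludes a fixed $K_{t,t}$.
Combining this with Theorem~\ref{thm-poly} gives the following.

\begin{corollary}\label{cor-sparse}
If a hereditary class $\CC$ excludes some $K_{t,t}$ as a subgraph and $q_\CC(n)=O(n^{1-\delta})$, where $0<\delta<1$, then $\nabla_r(\CC)=O\bigl((r\log r)^{2/\delta}\bigr)$.
\end{corollary}

In particular, Theorem~\ref{thm-poly} implies Theorem~\ref{thm-dn} (for $\delta=1$, use the corollary with $\delta=1/2$).
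We do not improve the bound of~\cite{note} on $\nabla_r$ itself.

The hypothesis of Theorem~\ref{thm-sum} is of the kind that Fox and Pach~\cite{fp} used to bound the average degree by means of separators.
It cannot be relaxed much. Moshkovitz and Shapira~\cite{ms} found a hereditary class of unbounded average degree with $s_\CC(n)=O(n(\log\log n)^2/\log n)$,
and this class has $\mw_4(\CC)=\infty$ by Lemma~\ref{lemma-minor}.
So Theorem~\ref{thm-sum} fails for $\beta<1$. We do not decide the case $\beta=1$.
We were also unable to remove the logarithm from Theorem~\ref{thm-poly}.

\begin{conjecture}
Under the hypothesis of Theorem~\ref{thm-poly}, $\mw_r(\CC)=O(r^{1/\delta})$.
\end{conjecture}

Section~\ref{sec-sparse} treats sparse graphs and proves Theorem~\ref{thm-lower}; the later sections do not depend on it.
Section~\ref{sec-tools} collects facts about cuts, neighbourhoods and flips.
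In Section~\ref{sec-sep}, we use cuts of small rank to move most pairs of any given vertex set far apart by a small flip.
In Section~\ref{sec-tower}, we assemble such flips into a merge sequence.
Theorems~\ref{thm-poly} and~\ref{thm-sum} are deduced in Section~\ref{sec-final}. All logarithms are binary.

\section{Merge-width of sparse graphs}\label{sec-sparse}

Drabik et al.~\cite{sparseflip} showed how to turn a merge sequence of a graph without $K_{t,t}$ into an ordering with small strong colouring numbers.
We need a quantitative statement of this kind for shallow minors, and we include a proof.

\begin{lemma}\label{lemma-minor}
For fixed $t\ge2$, every graph $G$ without a $K_{t,t}$ subgraph satisfies $\nabla_r(G)=O(\mw_{9r+4}(G)^2)$ for all $r\ge0$.
\end{lemma}
\begin{proof}
Take a merge sequence of radius-$(9r+4)$ width $k$. It is enough to find a vertex of degree $O(k^2)$ in an arbitrary $r$-minor $F$.
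Call a part $P$ \emph{large} if $|P|\ge 2t$. For such a part, fix $P^*\subseteq P$ of size $2t$, and let $S(P)$ consist of the vertices of $G$ with at least $t$ neighbours in $P^*$.
For the other parts, let $S(P)=P$. In both cases $|S(P)|\le t4^t$.
Let $S_i=\bigcup_{P\in\PP_i}S(P)$, so that $S_1=V(G)$.
If all branch sets meet the last $S_i$, then $|V(F)|\le t4^t$.
Otherwise, let $i$ be the first index such that some branch set $X$ avoids $S_i$, and let $x$ be a centre of $X$. We measure distances in $R_i$.

If an edge of $G$ between $P,Q\in\PP_i$ is not in $R_i$, then all non-edges between $P$ and $Q$ are in $R_i$. This has the following consequence.
\begin{quote}
$(*)$ Let $uv\in E(G)$, where $u$ and $v$ lie in large parts $P,Q\in\PP_i$. If $u\notin S(Q)$ and $v\notin S(P)$, then $\dist(u,v)\le3$.
\end{quote}
Indeed, $v$ has at least $t$ non-neighbours $u'\in P^*$, and $u$ has at least $t$ non-neighbours $v'\in Q^*$.
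Some such $u'$ and $v'$ are equal or non-adjacent. If $uv\notin R_i$, then consecutive terms of $u,v',u',v$ are at distance at most one.

Let $W$ consist of $x$ and of the sets $P^*$ for the large parts $P\in\PP_i$ within distance $9r+3$ of $x$. Then $|W|\le 2tk+1$.
Call a part of $\PP_{i-1}$ or $\PP_i$ \emph{near} if it is within distance $9r+4$ of $W$. There are $O(k^2)$ near parts.
We finish by showing that each branch set $X'$ adjacent to $X$ meets $S(Q')$ for some near part $Q'$.

There is a path in $G$ of length at most $3r+1$ from $x$ to $X'\cap S_{i-1}$, running first in $X$ and then in $X'$.
Let $v$ be its first vertex in $X'\cap(S_{i-1}\cup S_i)$, let $u$ precede $v$, and let $P\ni u$ and $Q\ni v$ be parts of $\PP_i$.
The vertices before $v$ avoid $S_i$. Hence $P$ is large, $\dist(x,u)\le 9r$ by $(*)$, and $P^*\subseteq W$.
If $v\in S(P)$, we are done, so assume otherwise.
If $Q$ is not large, then $v\in S(Q)$, and $Q$ is near because $v$ is within distance one of $u$ or of $P^*$.

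Suppose that $Q$ is large. By $(*)$, we have $\dist(x,v)\le 9r+3$ and $Q^*\subseteq W$.
Choose $Q'\in\PP_{i-1}\cup\PP_i$ with $v\in S(Q')$. If $Q'$ is not large, then it contains $v$.
Otherwise, $v$ has a neighbour $z\in Q'$. Either $vz\in R_i$, or all non-edges between $Q$ and $Q'$ are in $R_i$.
In the latter case, $Q'$ is within distance one of $Q^*$, since $G$ has no $K_{t,t}$. In every case $Q'$ is near.
\end{proof}

For bounded degree, merge-width gives local separators without a quadratic loss.

\begin{lemma}\label{lemma-local}
Let $G$ have maximum degree at most $6$, let $T\subseteq V(G)$ have size at least two, and let $r\ge1$.
There is a set $S$ of at most $24\mw_{9r}(G)$ vertices such that no ball of radius $r$ in $G-S$ contains more than half of $T$.
\end{lemma}
\begin{proof}
Take a merge sequence of radius-$9r$ width $k=\mw_{9r}(G)$. We may assume that its first graph is edgeless and, by appending a step, that its last graph is complete.
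Let $i\ge2$ be the first index such that a ball $B_0$ of radius $3r$ in $R_i$ contains more than half of $T$.
Let $B$ be the concentric ball of radius $9r$.
Call $uv\in E(G)$ \emph{broken} if $u\in B$ and $\dist_{R_{i-1}}(u,v)>3$.

Suppose that broken edges $u_1v_1,u_2v_2,u_3v_3$ form an induced matching of $G$, with $u_1,u_2,u_3$ in one part of $\PP_{i-1}$.
Then $u_1v_2u_3v_1$ is a path in $R_{i-1}$, which is a contradiction.
Thus a maximal induced matching of broken edges has at most $2k$ edges.
The set $S$ of neighbours of its vertices has size at most $24k$ and meets all broken edges.

Suppose that a ball $B_1$ of radius $r$ in $G-S$ contains more than half of $T$.
Then $B_1$ meets $B_0$, so each of its vertices is reached from $B_0$ by a path of length at most $2r$ in $G-S$.
These paths have no broken edges, and so $B_1\subseteq B$ by induction along them.
Therefore $B_1$ lies in a ball of radius $3r$ in $R_{i-1}$, contrary to the choice of $i$.
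\end{proof}

Our example for Theorem~\ref{thm-lower} is a subdivided butterfly with a strip of the hyperbolic plane attached along each edge.
The strips have logarithmic separators (compare~\cite{bst}), and yet they provide short detours around deleted vertices.

Fix $0<\delta<1$. For $d\ge1$, let $\Gamma$ have the vertices $(a,i)$ with $a\in\{0,1\}^d$ and $0\le i\le d$.
Join $(a,i-1)$ to $(a',i)$ whenever $a$ and $a'$ agree outside position $i$.
We view the edges as unit segments, so that $i$ extends to a \emph{coordinate} $\Gamma\to[0,d]$. Let
$$\ell=\bigl\lceil 2^{d\delta/(1-\delta)}/d\bigr\rceil,\qquad h=d\ell,\qquad n_0=2^{d+1}h=\Theta(h^{1/\delta}).$$
Let $\Gamma_j$ be obtained by dividing each edge of $\Gamma$ into $2^j\ell$ equal pieces; it has $2^jn_0$ edges.
The graph $G_d$ has the vertices $(p,j)$ with $0\le j\le h$ and $p\in V(\Gamma_j)$.
It has a \emph{horizontal} copy of $\Gamma_j$ on each \emph{level} $j$, and \emph{vertical} edges $(p,j)(p,j+1)$. Its maximum degree is at most $6$.

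\begin{lemma}\label{lemma-exsep}
Every $n$-vertex subgraph $H$ of $G_d$ has a balanced separator of order $O(n^{1-\delta})$.
\end{lemma}
\begin{proof}
Choose $z\in[d/3,2d/3]$ uniformly at random, and delete the horizontal edges of $H$ that contain a point with coordinate $z$. Their expected number is at most
$$\frac3h\sum_{j\ge0}\min(3n2^{-j},n_0)\le\frac3h\sum_{j\ge0}(3n2^{-j})^{1-\delta}n_0^\delta=O(n^{1-\delta}).$$
Each remaining component lies over at most $m=O(d2^{2d/3})$ edges of $\Gamma$.
Only a component with more than half of the vertices needs further splitting. So we may assume that $H$ itself lies over at most $m$ edges, and that $n\ge4$.
It suffices to delete $O(n^{1-\delta})$ edges so that all components have at most $35n/36$ vertices, since this can be repeated a bounded number of times.

Consider an edge $e$ of $\Gamma_j$. Repeatedly pass to the half that contains fewer horizontal edges of $H$.
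This finds a point $z_e\in e\setminus V(\Gamma_h)$ lying in only $O(\log n)$ horizontal edges of $H$ on levels at least $j$.
Removing the points $z_e$ for $e\in E(\Gamma_j)$ splits $\Gamma$ into pieces, one for each $p\in V(\Gamma_j)$.
The \emph{region} of $(p,j)$ is the set of vertices of $H$ on levels at least $j$ that lie over the piece of $p$.
Only $O(\log n)$ edges of $H$ leave a region.
Apart from $(p,j)$, the region of $(p,j)$ is covered by nine regions of level $j+1$, and regions of level $h$ have at most one vertex.

If some region has more than $n/2$ vertices, take one with $j$ largest.
Then a region of level $j+1$ has between $n/36$ and $n/2$ vertices, and we delete the edges leaving it.

Otherwise, identify each non-empty region of level $0$ to a vertex, weighted by its size.
This gives a subgraph $\Gamma'$ of $\Gamma_0$ with at most $2n$ edges, each representing $O(\log n)$ edges of $H$.
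At most $\min(m,2n/\ell)$ edges of $\Gamma$ have all their pieces in $\Gamma'$, and deleting one piece of each leaves a forest.
Deleting the at most four edges at a weighted centroid then leaves components of weight at most $n/2$.
In total, we delete $O((1+\min(m,n/\ell))\log n)$ edges of $H$.
For $\delta'$ slightly larger than $\delta$, we have $m^{\delta'}=O(\ell^{1-\delta'})$, and so this number is $O(n^{1-\delta'}\log n)$.
\end{proof}

The detours are found by a cycle space argument in the manner of Tim\'ar~\cite{timar}.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
The \emph{row} $a$ is the path $(a,0),\ldots,(a,d)$ of $\Gamma$. Let $T$ consist of the $2^d(h+1)$ vertices of $G_d$ on level $0$ that lie on rows.
Consider any $S\subseteq V(G_d)$ with $|S|\le 2^dh/20$.
Choose $(p,0),(p',0)\in T$ and $j\in\{0,\ldots,h\}$ independently and uniformly, and let $a$ and $a'$ be the rows of $p$ and $p'$.
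The union of these rows with the unique $d$-edge path of $\Gamma$ from $(a,0)$ to $(a',d)$ contains a path from $p$ to $p'$, which we choose independently of $j$.
Its copy $P$ on level $0$ has length at most $3h$. Each point of $\Gamma$ lies on $P$ with probability at most $3\cdot2^{-d}$.

Let $Q$ run vertically from $(p,0)$ to level $j$, follow $P$ on that level, and return vertically to $(p',0)$.
The probability that $Q$ meets $S$ is at most $5|S|/(2^dh)$.
By Markov's inequality, the probability that more than $h$ vertices of $S$ lie over $P$ is at most $3|S|/(2^dh)$.
Suppose that neither event occurs; this has probability at least $3/5$.

Each horizontal edge on a level less than $j$ forms a $5$-cycle with two vertical edges and its two halves on the next level.
Modulo $2$, the edge set $P+Q$ is the sum of those $5$-cycles that lie over $P$.
Each vertex is in at most four of them, so at most $4h$ of them meet $S$.
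Adding these to $P$ gives the same set as adding the others to $Q$.
This set avoids $S$, has at most $23h$ edges, and contains a path from $(p,0)$ to $(p',0)$ by the parity of degrees.

Hence some ball of radius $23h$ in $G_d-S$ contains more than half of $T$.
By Lemma~\ref{lemma-local}, $\mw_{207h}(G_d)\ge 2^dh/480=\Omega(h^{1/\delta})$.
Consecutive values of $d$ give values of $h$ with bounded ratio.
By Lemma~\ref{lemma-exsep}, the subgraphs of the graphs $G_d$ form the first required class.

For the second class we use subdivided cliques, as in~\cite{note}.
For $m\ge4$, replace each edge of $K_m$ by a path of length $\ell=\lceil\log^\beta m\rceil$.
An $n$-vertex subgraph contains at most $n/(\ell-1)$ of these paths, and deleting one vertex of each leaves a forest.
Since $\log n=O(\log m)$, it has a balanced separator of order $O(n/\log^\beta n)$.
The whole graph has no $K_{2,2}$ and contains $K_m$ as an $\ell$-minor.
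By Lemma~\ref{lemma-minor}, its radius-$(9\ell+4)$ merge-width is $\Omega(\sqrt m)$.
\end{proof}

\section{Cuts, neighbourhoods and flips}\label{sec-tools}

From now on, $\CC$ is a hereditary class, $G\in\CC$ has vertex set $V$, and $A$ is its adjacency matrix over $\mathbb{F}_2$.
Implicit constants may depend on $\CC$. Define the non-decreasing function
$$f(n)=\sum_{i\ge0}q_\CC\bigl((2/3)^in\bigr).$$

\begin{lemma}\label{lemma-order}
Every $Z\subseteq V$ has a linear order such that $A[X,Z\setminus X]$ has rank at most $f(|Z|)$ for each initial segment $X$.
\end{lemma}
\begin{proof}
For $|Z|\ge2$, take a balanced cut of $G[Z]$ of rank at most $q_\CC(|Z|)$, order its sides inductively, and concatenate the orders.
An initial segment splits at most one side, so its rank is at most $q_\CC(|Z|)+f(2|Z|/3)=f(|Z|)$.
\end{proof}

A vertex $y$ \emph{distinguishes} $u$ and $u'$ if $A(u,y)\neq A(u',y)$.
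Two vertices are \emph{$Y$-equivalent} if no vertex of $Y$ distinguishes them, and this relation partitions $V$ into \emph{$Y$-classes}.
Let $\nu(x)$ be the maximum of $|Y|$ plus the number of $Y$-classes, over all $G\in\CC$ and all $Y\subseteq V(G)$ with $|Y|\le x$.

\begin{lemma}\label{lemma-vc}
If $f(n)=o(n)$, then $\nu$ is bounded by a polynomial.
\end{lemma}
\begin{proof}
Choose an integer $a\ge9$ with $f(4a)\le a/4$. At most $2^{a^2/2}$ matrices of size $a\times a$ have rank at most $a/4$.
As $2^{4a-a^2/2}<1$, a random choice gives a $2a\times2a$ matrix $M$ with no such submatrix.
Suppose that the neighbourhoods in $G$ shatter a set of size $4a$, and let $U$ be half of this set.
Each subset of $U$ is the trace of at least $2^{2a}\ge4a$ neighbourhoods, so $A[U,W]=M$ for some set $W$ disjoint from $U$.
Order $U\cup W$ by Lemma~\ref{lemma-order} and cut the order so that $U$ is halved.
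One side contains at least $a$ vertices of $W$, so the cut has rank greater than $a/4$, which is a contradiction.
The Sauer--Shelah lemma now bounds the number of $Y$-classes by $(|Y|+1)^{4a}$.
\end{proof}

Once Theorem~\ref{thm-sum} is proved, the next result will improve this to a linear bound.

\begin{theorem}[Bonamy and Geniet~\cite{bg}]\label{thm-bg}
If $\mw_2(\CC)$ is finite, then $\nu(x)=O(x)$ for $x\ge1$.
\end{theorem}

We also use the $\varepsilon$-net theorem.

\begin{theorem}[Haussler and Welzl~\cite{hw}]\label{thm-net}
Consider a family of subsets of a finite set with VC-dimension at most $D$, a measure of total mass at most $1$ on this set, and $0<\eta\le1/2$.
Some set of size $O_D(\eta^{-1}\log\eta^{-1})$ meets all members of the family of measure greater than $\eta$.
\end{theorem}

Let $F$ be a symmetric $V\times V$ matrix over $\mathbb{F}_2$ that is constant on the product of any two $Y$-classes.
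The graph in which distinct $u$ and $v$ are adjacent when $(A+F)(u,v)=1$ is a \emph{$Y$-flip} of $G$.
Let $B_Y(x,\rho)$ be the set of vertices within distance $\rho$ of $x$ in every $Y$-flip.
This is a ball in the \emph{flip metric}, the maximum of the distances in all $Y$-flips; see~\cite{flipsep,variants}. It can only shrink when $Y$ grows.

We will certify closeness in this metric by four vertices. A \emph{link} from $u$ to $v$ is a quadruple $e=(u,v,u',v')$ of vertices such that
$$A(u,v)\neq A(u,v')=A(u',v')=A(u',v).$$
Let $\Delta(e)$ be the set of vertices that distinguish $u$ and $u'$, or $v$ and $v'$.
The reversed quadruple $(v,u,v',u')$ is a link with the same set $\Delta(e)$.
Let $R_Y$ be the graph on $V$ in which distinct $u$ and $v$ are adjacent if some link $e$ from $u$ to $v$ has $\Delta(e)\cap Y=\emptyset$.
Since $v\in\Delta(e)$, the graph $R_V$ is edgeless.

Fix a linear order of $V$, and let $Y^+$ consist of $Y$ and the least vertex of each $Y$-class.
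If $Y\subseteq Z$, then $Y^+\subseteq Z^+$ and $R_Z\subseteq R_Y$.
Parts (b) and (c) below are a version of the metric conversion lemma of Bonnet et al.~\cite{flipsep}.

\begin{lemma}\label{lemma-flip}
For every $Y\subseteq V$, the following hold.
\begin{itemize}
\item[(a)] If $u,u'\in B_Y(x,\rho)$ are $Y$-equivalent, then each vertex distinguishing them lies in $B_Y(x,\rho+1)$.
\item[(b)] The ends of an edge of $R_Y$ are within distance $3$ in every $Y$-flip.
\item[(c)] Some $Y^+$-flip is a subgraph of $R_Y$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), the distinguishing vertex is equal or adjacent to $u$ or $u'$ in each $Y$-flip.
In (b), take the link $(u,v,u',v')$ that gives the edge. The matrix $A+F$ has a $1$ at $(u,v)$, or at all of $(u,v')$, $(v',u')$ and $(u',v)$.

For (c), let $uv$ and $u'v'$ be pairs of distinct vertices outside $R_Y$, where $u$ is $Y^+$-equivalent to $u'$, and $v$ to $v'$.
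It suffices to show that $A(u,v)=A(u',v')$, as we can then let $F$ take this value on the pair of classes.
Suppose that $A(u,v)=1$ and $A(u',v')=0$.
If $A(u,v')=A(u',v)$, then $(u,v,u',v')$ or $(u',v',u,v)$ is a link.
Otherwise, by symmetry, $A(u,v')=1$ and $A(u',v)=0$.
Choose $z\in Y^+$ in the $Y$-class of $v$. Then $A(u,z)=A(u',z)$.
If this value is $0$, then $(u,v,u',z)$ is a link, and if it is $1$, then $(u',v',u,z)$ is a link.
In each case, the link shows that $uv$ or $u'v'$ is in $R_Y$, a contradiction.
\end{proof}

Links that do not interfere with one another contribute to the rank of any cut they cross.

\begin{lemma}\label{lemma-indep}
Let $X\subseteq Z\subseteq V$, and let $\kappa$ be the rank of $A[X,Z\setminus X]$.
Let $e_i=(u_i,v_i,u'_i,v'_i)$, for $1\le i\le n$, be links with all vertices in $Z$ such that $u_i\in X$ and $v_i\notin X$.
If $\Delta(e_i)$ contains no vertex of $e_j$ whenever $i\ne j$, then $n\le4\kappa$.
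\end{lemma}
\begin{proof}
For $i\neq j$, the matrix $A$ is constant on $\{u_i,u_i'\}\times\{v_j,v_j'\}$. Hence each of the three $n\times n$ matrices with entries
$$A(u_i,v_j)+A(u_i',v_j),\quad A(u_i,v_j)+A(u_i,v_j'),\quad A(u_i,v_j)+A(u_i',v_j')$$
is the identity. On the indices with $u_i'\in X$, the first has rank at most $\kappa$.
On the indices with $v_i'\notin X$, the second has rank at most $\kappa$.
The remaining indices have $u_i'\notin X$ and $v_i'\in X$, and on them the third has rank at most $2\kappa$.
\end{proof}

\section{Separating a set of vertices by a flip}\label{sec-sep}

For a function $k$, say that $G$ is \emph{$k$-separable} if for every integer $\rho\ge2$ and every non-empty $T\subseteq V$, there are a set $S\subseteq V$ and an $S$-flip $H$ such that
\begin{itemize}
\item both $|S|$ and the number of $S$-classes are at most $k(\rho)$, and
\item at most $|T|^2/16$ ordered pairs of distinct vertices of $T$ are within distance $\rho$ in $H$.
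\end{itemize}
This is a quantitative variant of the flip-separability of~\cite{flipsep}. Our goal in this section is to bound $k$ in terms of $f$.
If $T$ cannot be separated, we will route many edges of an expander along short sequences of links, and so contradict Lemma~\ref{lemma-order}.
We use the following standard expander.

\begin{lemma}\label{lemma-perm}
Let $p,m\ge1$ be integers and let $g=p^4$. There are permutations $\pi_1,\ldots,\pi_g$ of $[m]$ such that for all $I,J\subseteq[m]$,
$$\sum_{l=1}^g|\pi_l(I)\cap J|\le g|I||J|/m+gm/p^2.$$
\end{lemma}
\begin{proof}
Choose the permutations independently and uniformly. Hoeffding's exponential moment bound also holds for sampling without replacement~\cite{hoeff}.
So the inequality fails for given $I$ and $J$ with probability at most $\exp(-2gm/p^4)<4^{-m}$.
\end{proof}

To apply Lemma~\ref{lemma-indep}, the links must be rarely disturbed by the very distribution from which they are drawn.
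We obtain such a distribution as a fixed point, in the spirit of the topological method for piercing multiple intervals~\cite{kaiser}.

\begin{lemma}\label{lemma-sep}
Suppose that $f(n)=o(n)$. Let $\rho\ge2$, $1\le\lambda\le\rho$ and $m\ge1$ be integers such that
\begin{equation}\label{eq-m}
m>2^{17}\lambda f(2^{30}\rho m),
\end{equation}
and let $\eta=\lambda/\bigl(12\rho m(2\rho)^{1/\lambda}\bigr)$.
For every non-empty $T\subseteq V$, there is a set $S$ of size $O(\eta^{-1}\log\eta^{-1})$ such that
at most $|T|^2/16$ ordered pairs of distinct vertices of $T$ are within distance $\rho$ in $R_S$.
\end{lemma}
\begin{proof}
The sets $\Delta(e)$ have at most $\nu(|Y|)^4$ traces on any set $Y$. By Lemma~\ref{lemma-vc}, their VC-dimension is bounded.
Suppose for a contradiction that no set $S$ within the size bound given by Theorem~\ref{thm-net} for this family has the required property.

A \emph{route} from $a$ to $b$, for distinct $a,b\in T$, is a sequence of at most $\rho$ links leading from $a$ to $b$, each starting where the previous one ends.
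Its vertices are all the vertices of its links, so there are at most $4\rho$ of them.
Let $\Omega$ be the set of non-negative weightings of routes with total weight $1/16$, such that for all $a$ and $b$, the routes from $a$ to $b$ have total weight at most $|T|^{-2}$.
For $\phi\in\Omega$, define a measure on $V$ of total mass at most $1$ by
$$\mu_\phi(z)=\frac1{4\rho}\sum_{P\ni z}\phi(P).$$
Let $\Phi(\phi)$ consist of those $\psi\in\Omega$ that are supported on routes whose links $e$ all satisfy $\mu_\phi(\Delta(e))\le\eta$.

For any measure $\mu$ of mass at most $1$, let $S$ be given by Theorem~\ref{thm-net}.
By our assumption, more than $|T|^2/16$ pairs are joined by routes whose links have $\Delta(e)\cap S=\emptyset$, and hence $\mu(\Delta(e))\le\eta$.
Spreading the weight $1/16$ evenly over one such route per pair shows that $\Omega$ and all the sets $\Phi(\phi)$ are non-empty.
They are also compact and convex. The graph of $\Phi$ is closed, because $\mu_\phi$ is continuous in $\phi$,
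and a route with positive weight in a limit has positive weight in all but finitely many terms.
By Kakutani's theorem~\cite{kakutani}, there is $\phi\in\Phi(\phi)$.

Let $p=2^7$ and $g=2^{28}$, and take the permutations from Lemma~\ref{lemma-perm}.
Choose $a_1,\ldots,a_m,b_1,\ldots,b_m\in T$ independently and uniformly.
Then, independently for $l\in[g]$ and $i\in[m]$, let $P_{l,i}$ be a route from $a_i$ to $b_{\pi_l(i)}$, where each such route $P$ is chosen with probability $|T|^2\phi(P)$.
With the remaining probability, $P_{l,i}$ is undefined.
For fixed $l$, the variables $P_{l,1},\ldots,P_{l,m}$ are independent, and each equals any given route $P$ with probability $\phi(P)$.

Call $(l,i)$ \emph{good} if $P_{l,i}$ is defined and, for each of its links $e$, fewer than $\lambda$ of the routes $P_{l,i'}$ with $i'\ne i$ meet $\Delta(e)$.
Given $P_{l,i}$, each of these routes meets $\Delta(e)$ with probability at most $4\rho\mu_\phi(\Delta(e))\le4\rho\eta$.
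So the condition fails for $e$ with probability at most
$$\binom m\lambda(4\rho\eta)^\lambda\le(12\rho\eta m/\lambda)^\lambda=\frac1{2\rho}.$$
Thus $(l,i)$ is good with probability at least $1/32$. Fix an outcome with at least $gm/32$ good pairs.
Let $Z$ consist of all the vertices $a_i$ and $b_i$ and the vertices of all the chosen routes, so that $|Z|\le4\rho gm$.
Order $Z$ by Lemma~\ref{lemma-order}, and let $\kappa=f(2^{30}\rho m)$.

We claim that an initial segment $X$ separates the ends of $P_{l,i}$ for at most $8g\lambda\kappa$ good pairs $(l,i)$.
Fix $l$. For each such $i$, choose a link $e_i$ of $P_{l,i}$ that, possibly after reversal, leads from $X$ to $Z\setminus X$.
Draw an arc from $i$ to another such index $i'$ if $P_{l,i'}$ meets $\Delta(e_i)$.
The outdegrees are less than $\lambda$, so the underlying graph is $2\lambda$-colourable.
By Lemma~\ref{lemma-indep}, each colour class has at most $4\kappa$ elements. The claim follows.

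Scan $Z$ in order, and mark a vertex whenever the vertices scanned since the last mark account for more than $m/p$ of the terms $b_1,\ldots,b_m$.
Fewer than $p$ vertices are marked. The unmarked vertices form at most $p$ intervals, each accounting for at most $m/p$ of the terms.
By Lemma~\ref{lemma-perm}, at most $2gm/p=gm/64$ pairs $(l,i)$ have $a_i$ and $b_{\pi_l(i)}$ in the same interval.
For each of the other good pairs, the two distinct ends of the route are separated by an initial segment that ends just before or just after a marked vertex.
Therefore $gm/64\le2p\cdot8g\lambda\kappa$, that is, $m\le2^{17}\lambda\kappa$. This contradicts~\eqref{eq-m}.
\end{proof}

By Lemma~\ref{lemma-flip}(c), some $S^+$-flip is a subgraph of $R_S$.
So if $\lambda$ and $m$ satisfying~\eqref{eq-m} are chosen for each $\rho$, then $G$ is $k$-separable for a function
\begin{equation}\label{eq-k}
k(\rho)=\nu\bigl(\nu\bigl(O(\eta^{-1}\log\eta^{-1})\bigr)\bigr).
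\end{equation}

\section{From separating flips to merge sequences}\label{sec-tower}

Next, we show that separability bounds merge-width, provided that $k$ does not grow too fast.
Throughout this section, $G$ is $k$-separable for a non-decreasing function $k\ge1$, and $r\ge1$ is an integer. For $j\ge0$, let
\begin{equation}\label{eq-t}
\begin{gathered}
\rho_j=2^j(3r+2)-1,\qquad k_j=k(2\rho_j+2),\qquad c_j=320(j+1)^2k_j,\\
\log t_j=\sum_{l\ge0}2^{-l-1}\log c_{j+l}.
\end{gathered}
\end{equation}
We assume that these series converge. Then $\rho_{j+1}=2\rho_j+1$, $t_j\ge c_j$ and $t_j^2=c_jt_{j+1}$.

A \emph{tower} is a sequence $V=Y_0\supseteq Y_1\supseteq\cdots$ of sets, only finitely many of them non-empty, together with a linear order on each $Y_i$.
The orders need not be compatible.
For each pair of vertices of $B_{Y_{i+1}}(x,\rho)$ that are not $Y_i$-equivalent, take the first vertex of $Y_i$ that distinguishes them.
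Let $D_i(x,\rho)$ be the set of all vertices so obtained.
The \emph{load} of the tower is the supremum of $|D_i(x,\rho_j)|/t_j$ over all $i$, $j$ and $x$.

\begin{lemma}\label{lemma-tower}
There exists a tower of load at most $1$.
\end{lemma}
\begin{proof}
An \emph{item} of a tower is a quadruple $(i,j,y,y')$ such that $y,y'\in D_i(x,\rho_j)$ for some $x$. We give it the weight
$$w_{ij}=\frac{2^i}{(j+1)^2t_{j+1}}.$$
The total weight of the items is finite.
To \emph{insert} a vertex $s$ at height $h$ is to append it, as the last element, to each of $Y_0,\ldots,Y_h$ that does not yet contain it.
This can create some items and destroy others. We first prove two estimates.

\medskip\noindent
(A) \emph{If the load is at most $2^{a+1}$, where $a\ge0$, then an insertion at height $i+1$ creates items of total weight at most $40\cdot2^{i+a}$.}

The balls can only shrink, and the old elements of each $Y_h$ keep their positions.
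Hence no set $D_h(z,\rho)$ gains an old element of $Y_h$.
So a new item $(h,l,y,y')$ has $h\le i+1$ and involves the inserted vertex $s$, which was not in $Y_h$.
Let $z$ be a centre witnessing this item. The sets and balls below refer to the old tower.
The vertex $s$ distinguishes two $Y_h$-equivalent vertices of $B_{Y_{h+1}}(z,\rho_l)$.
By Lemma~\ref{lemma-flip}(a) and the triangle inequality, $B_{Y_{h+1}}(z,\rho_l)\subseteq B_{Y_{h+1}}(s,\rho_{l+1})$.
Thus the other vertex of the item is $s$ or lies in $D_h(s,\rho_{l+1})$.
For given $h$ and $l$, there are therefore at most $1+2^{a+2}t_{l+1}\le5\cdot2^at_{l+1}$ new items.
Summing their weights over $h\le i+1$ and $l\ge0$ gives (A).

\medskip\noindent
(B) \emph{Let $T\subseteq Y_i$ with $|T|\ge t_j$, and let $S$ and $H$ be given by separability for $T$ and the radius $2\rho_j+2$.
If $S\subseteq Y_{i+1}$, then there are at most $|T|^2/2$ items $(i,j,y,y')$ with $y,y'\in T$.}

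For $y\in T$, let $\sigma(y)$ be the last vertex of $T$ that precedes $y$ in $Y_i$ and is $S$-equivalent to $y$.
The map $\sigma$ is injective, and it is defined for all but at most $k_j$ vertices of $T$.
Suppose that $\sigma(y)$ is defined and $y\in D_i(z,\rho_j)$.
Then some $u,u'\in B_{Y_{i+1}}(z,\rho_j)$ are distinguished by $y$ but not by $\sigma(y)$.
So the four entries of $A$ on $\{y,\sigma(y)\}\times\{u,u'\}$ sum to $1$.
The same holds for the matrix $A+F$ defining $H$, since the rows $y$ and $\sigma(y)$ of $F$ are equal.
As $H$ is a $Y_{i+1}$-flip, it follows that $y$ or $\sigma(y)$ is within distance $\rho_j+1$ of $z$ in $H$.

Thus, for an item $(i,j,y,y')$ with $\sigma(y)$ and $\sigma(y')$ defined, some pair in $\{y,\sigma(y)\}\times\{y',\sigma(y')\}$ is within distance $2\rho_j+2$ in $H$.
There are at most $|T|^2/16+|T|$ such pairs in $T^2$, and each serves at most four items. Since $|T|\ge320k_j$, the number of items is at most
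$$2k_j|T|+4\bigl(|T|^2/16+|T|\bigr)\le|T|^2/2.$$
This proves (B).

\medskip
We now show the following for every integer $a\ge0$, by downward induction. The lemma is the case $a=0$.

\medskip\noindent
(C$_a$) \emph{Any tower can be turned into one of load at most $2^a$ by finitely many insertions, such that the total weight created is at most $2^{-a-1}$ times the total weight destroyed.}

\medskip
If $2^a\ge|V|$, no insertions are needed. Otherwise, first apply (C$_{a+1}$), and then perform the following \emph{round} as long as the load exceeds $2^a$.
Choose $T=D_i(x,\rho_j)$ with $|T|>2^at_j$, and take $S$ as in (B).
Insert the vertices of $S$ at height $i+1$ one at a time, applying (C$_{a+1}$) after each of them.

At the start of the round, $(i,j,y,y')$ is an item for all $y,y'\in T$. By (B), applied at the end, the weight $W$ destroyed in the round satisfies
$$W\ge\frac{|T|^2w_{ij}}2\ge\frac{2^{i+2a-1}t_j^2}{(j+1)^2t_{j+1}}=160\cdot2^{i+2a}k_j.$$
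By (A), the direct insertions of the vertices of $S$ create weight at most $40\cdot2^{i+a}k_j\le2^{-a-2}W$.
The applications of (C$_{a+1}$) together create weight at most $2^{-a-2}W$ as well.
So each round creates weight at most $2^{-a-1}W$.
In particular, it lowers the total weight by at least $W/2\ge80$, and hence there are finitely many rounds. This proves (C$_a$).
\end{proof}

It remains to read off a merge sequence. This step is similar to the passage from partitions to merge sequences in~\cite{variants}.

\begin{lemma}\label{lemma-merge}
The graph $G$ has a merge sequence whose radius-$(2^jr)$ width is at most $\nu(\nu(t_j))$ for every $j\ge0$.
\end{lemma}
\begin{proof}
Take the tower from Lemma~\ref{lemma-tower}, choose $h$ with $Y_h=\emptyset$, and let ${\cal Q}_i$ be the partition into $Y_i^+$-classes.
Start with the partition into singletons and the edgeless graph.
Continue with $({\cal Q}_0,R_{Y_0}),\ldots,({\cal Q}_h,R_{Y_h})$, and end with $\{V\}$ and the complete graph.
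By Lemma~\ref{lemma-flip}(c), this is a merge sequence.
The first step has width $1$ because $R_V$ is edgeless. The last has width at most $2$ because $|{\cal Q}_h|\le2$.

By Lemma~\ref{lemma-flip}(b), the ball of radius $2^jr$ around $x$ in $R_{Y_{i+1}}$ is contained in $B=B_{Y_{i+1}}(x,\rho_j-1)$.
Let $D=D_i(x,\rho_j)$, and let $M$ be the set of those vertices of $B_{Y_{i+1}}(x,\rho_j)$ that are least in their $Y_i$-classes.
The vertices of $M$ lie in distinct $D$-classes, and so $|D\cup M|\le\nu(t_j)$.

Suppose that $u,u'\in B$ are $(D\cup M)$-equivalent. By the definition of $D$, they are $Y_i$-equivalent.
By Lemma~\ref{lemma-flip}(a), a vertex of $Y_i^+\setminus Y_i$ distinguishing them would belong to $M$.
So they are $Y_i^+$-equivalent, and $B$ meets at most $\nu(\nu(t_j))$ parts of ${\cal Q}_i$.
\end{proof}

\section{Subexponential and polynomial merge-width}\label{sec-final}

We now choose the parameters. Theorem~\ref{thm-sum} comes first, since it is needed for Theorem~\ref{thm-poly}.

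\begin{proof}[Proof of Theorem~\ref{thm-sum}]
We have $\int_1^\infty f(x)x^{-2}\,dx=3\int_1^\infty q_\CC(x)x^{-2}\,dx<\infty$.
As $f$ is non-decreasing, the numbers $\varepsilon_i=f(2^i)/2^i$ have a finite sum, and $f(n)=o(n)$.
Let $b(\rho)$ be the number of indices $i\ge0$ with $\varepsilon_i\ge2^{-48}/\rho$.
For each $\rho\ge2$, there is an integer $i$ with
$$\log\rho+30\le i\le\log\rho+31+b(\rho)\qquad\text{and}\qquad\varepsilon_i<2^{-48}/\rho.$$
Then $\lambda=1$ and $m=\lfloor2^{i-30}/\rho\rfloor$ satisfy~\eqref{eq-m}.
By~\eqref{eq-k} and Lemma~\ref{lemma-vc}, all graphs of $\CC$ are $k$-separable, where $\log k(\rho)=C(\log\rho+b(\rho))$ for a constant $C$.

Use~\eqref{eq-t} with $r=1$, so that $k_j=k(10\cdot2^j)$. Changing the order of summation gives
$$\sum_{j\ge0}2^{-j}b(10\cdot2^j)=O\Bigl(\sum_i\varepsilon_i\Bigr)<\infty.$$
Hence $\sum_l2^{-l}\log c_l$ converges, and $\log t_j=2^{j-1}\sum_{l\ge j}2^{-l}\log c_l=o(2^j)$.
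The first assertion follows from Lemmas~\ref{lemma-merge} and~\ref{lemma-vc}, by rounding the radius up to a power of two.

Suppose that $q_\CC(n)=O(n/\log^\beta n)$. Splitting the sum defining $f$ at $(2/3)^in=\sqrt n$ gives $f(n)=O(n/\log^\beta n)$.
Thus $b(\rho)=O(\rho^{1/\beta})$ and $\log c_j=O(2^{j/\beta})$.
Since $\beta>1$, we also have $\log t_j=O(2^{j/\beta})$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
Here $f(n)=O(n^{1-\delta})$, and $\nu(x)=O(x)$ by Theorems~\ref{thm-sum} and~\ref{thm-bg}.
For a sufficiently large constant $C$, the values
$$\lambda=\lceil\log(2\rho)\rceil\qquad\text{and}\qquad m=\bigl\lceil C\rho^{1/\delta-1}\lambda^{1/\delta}\bigr\rceil$$
satisfy~\eqref{eq-m}. We have $\eta^{-1}\le24\rho m/\lambda$ and $\log\eta^{-1}=O(\lambda)$, so that $\eta^{-1}\log\eta^{-1}=O(\rho m)$.
By~\eqref{eq-k}, all graphs of $\CC$ are $k$-separable, where $k(\rho)=C'(\rho\log\rho)^{1/\delta}$ for a constant $C'$.

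For any $r$, the numbers in~\eqref{eq-t} now satisfy $c_{j+1}\le4^{1+1/\delta}c_j$, and therefore $t_j\le4^{1+1/\delta}c_j$.
Lemma~\ref{lemma-merge} gives a merge sequence whose radius-$(2^jr)$ width is
$$O\Bigl((j+1)^2\bigl(2^jr\log(2^{j+1}r)\bigr)^{1/\delta}\Bigr)$$
for all $j\ge0$. The case $j=0$ is the bound on $\mw_r(\CC)$, and the case $r=1$ gives the sequence that serves all radii.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bst} I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. 6 (2012).
\bibitem{bg} M.~Bonamy and C.~Geniet, \emph{$\chi$-boundedness and neighbourhood complexity of bounded merge-width graphs}, arXiv:2504.08266.
\bibitem{flipsep} \'E.~Bonnet, S.~Braunfeld, I.~Eleftheriadis, C.~Geniet, N.~M\"ahlmann, Mi.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk, \emph{Separability properties of monadically dependent graph classes}, ICALP 2025.
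\bibitem{variants} K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, Mi.~Pilipczuk, and S.~Toru\'nczyk, \emph{Variants of merge-width and applications}, arXiv:2602.23867.
\bibitem{sparseflip} K.~Drabik, M.~Dumas, N.~M\"ahlmann, W.~Przybyszewski, and S.~Toru\'nczyk, \emph{Flips and merge-width in sparse graphs}, arXiv:2602.12926.
\bibitem{dmpt} J.~Dreier, N.~M\"ahlmann, Mi.~Pilipczuk, and S.~Toru\'nczyk, \emph{Monadically dependent graph classes have almost bounded merge-width}, arXiv:2611.06804.
\bibitem{dt} J.~Dreier and S.~Toru\'nczyk, \emph{Merge-width and first-order model checking}, arXiv:2502.18065.
\bibitem{note} Z.~Dvo\v{r}\'ak, \emph{A note on sublinear separators and expansion}, arXiv:2001.09679.
\bibitem{dn} Z.~Dvo\v{r}\'ak and S.~Norin, \emph{Strongly sublinear separators and polynomial expansion}, SIAM J. Discrete Math. 30 (2016).
\bibitem{er} L.~Esperet and J.-F.~Raymond, \emph{Polynomial expansion and sublinear separators}, European J. Combin. 69 (2018).
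\bibitem{fp} J.~Fox and J.~Pach, \emph{Separator theorems and Tur\'an-type results for planar intersection graphs}, Adv. Math. 219 (2008).
\bibitem{hw} D.~Haussler and E.~Welzl, \emph{$\varepsilon$-nets and simplex range queries}, Discrete Comput. Geom. 2 (1987).
\bibitem{hoeff} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).
\bibitem{kaiser} T.~Kaiser, \emph{Transversals of $d$-intervals}, Discrete Comput. Geom. 18 (1997).
\bibitem{kakutani} S.~Kakutani, \emph{A generalization of Brouwer's fixed point theorem}, Duke Math. J. 8 (1941).
\bibitem{ms} G.~Moshkovitz and A.~Shapira, \emph{Decomposing a graph into expanding subgraphs}, arXiv:1502.00409.
\bibitem{grad} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{Grad and classes with bounded expansion I. Decompositions}, European J. Combin. 29 (2008).
\bibitem{os} S.~Oum and P.~Seymour, \emph{Approximating clique-width and branch-width}, J. Combin. Theory Ser. B 96 (2006).
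\bibitem{timar} \'A.~Tim\'ar, \emph{Cutsets in infinite graphs}, Combin. Probab. Comput. 16 (2007).
\bibitem{scol} \emph{Strong coloring numbers and shallow minors}, preprint, arXiv:2612.20039.
\end{thebibliography}

\end{document}
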